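\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\bQ}{\mathbf Q}

\title{\normalsize\textbf{PERCOLATION AT CRITICALITY IN QUASI-PERIODIC\\ AND SELF-SIMILAR MEDIA}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Critical Bernoulli percolation is now known to have no infinite cluster on any periodic lattice of dimension at least two. We show that this fails for both standard models of aperiodic order. For every $d\ge2$ and every irrational frequency, an arbitrarily small continuous quasi-periodic modulation of the edge probabilities of $\Z^d$ can make the phase transition discontinuous. The transition remains sharp, its location does not depend on the phase, and the jump can be made arbitrarily close to the upper bound given by monotonicity. We also exhibit a connected, linearly repetitive subgraph of $\Z^3$, generated by a primitive substitution, whose critical probability is $1/\sqrt2$ and which percolates with positive density at that value.
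\end{abstract}

\section{Introduction}

This article concerns independent bond percolation in deterministic media that are ordered but not periodic. For periodic media, the absence of an infinite cluster at the critical point was established this year. We ask whether periodicity can be replaced by one of the properties used to model quasicrystals, namely quasi-periodicity or self-similarity. Our main result, Theorem~\ref{T:main} below, gives a negative answer in both cases. Section~\ref{S:results} contains more precise statements.

In particular, continuity of the transition on $\Z^d$ does not survive all uniformly small quasi-periodic perturbations, even in the plane, and no arithmetic condition on the frequency restores it. Linear repetitivity, the strongest recurrence that an aperiodic pattern can have \cite{LP}, does not imply continuity either.

\medskip
Let us describe the two settings. Let $d\ge2$, $\T=\R/\Z$, and fix an irrational number $\alpha$. Given a continuous function $J:\T^d\to(0,\infty)$, a \emph{phase} $\omega\in\T^d$ and $p\in(0,1)$, let $\P^J_{p,\omega}$ be the product measure under which
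\begin{equation}\label{model}
\text{the edge $\{x,x+e_i\}$ of $\Z^d$ is open with probability } p^{J(\omega+\alpha x)}.
\end{equation}
We set
\begin{equation}
p_c(J,\omega)=\inf\{p:\P^J_{p,\omega}(0\lr\infty)>0\},\qquad
\theta^J(p)=\int_{\T^d}\P^J_{p,\omega}(0\lr\infty)\,d\omega .
\end{equation}
The choice $J\equiv1$ is ordinary percolation, for which we write $p_c$ and $\theta(p)$.

For the second setting, let $\mathcal A$ be a finite alphabet and $D=\{-4,\dots,3\}^3$. A \emph{substitution} is a map $\sigma:\mathcal A\to\mathcal A^D$. It acts on arrays of letters by $(\sigma\tau)(8v+u)=\sigma(\tau(v))(u)$, $u\in D$. It is \emph{primitive} if, for some $j$, each block $\sigma^j(a)$ contains every letter. A subgraph $G$ of $\Z^3$ is \emph{generated} by $\sigma$ if there is $\tau\in\mathcal A^{\Z^3}$ with $\sigma\tau=\tau$ such that the part of $G$ in $8v+[0,8]^3$, shifted by $-8v$, depends only on $\tau(v)$. The graph is \emph{linearly repetitive} if, for some $C$ and all $r\ge1$, every pattern of $G$ of radius $r$ has a translate in every ball of radius $Cr$.

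\begin{theorem}\label{T:main}\leavevmode
\begin{enumerate}[label=\arabic*)]
\item For all $d\ge2$, irrational $\alpha$ and $\varepsilon>0$, there are a continuous $J:\T^d\to[1,1+\varepsilon]$ and $p_0\in(0,1)$ such that $p_c(J,\omega)=p_0$ for every $\omega$, and $\theta^J(p_0)>0$ (see Theorem~\ref{T:qp}).
\item There is a connected, linearly repetitive subgraph $G$ of $\Z^3$, generated by a primitive substitution, such that $p_c(G)<1$ and critical Bernoulli bond percolation on $G$ has an infinite cluster (see Theorem~\ref{T:sub}).
\end{enumerate}
\end{theorem}

We now relate this to earlier work. Kozma and Nitzan \cite{KN} reduced the equality $\theta(p_c)=0$ on $\Z^d$ to a connection inequality, which was proved in \cite{Le}. A different proof is given in \cite{WY}, and a polynomial one-arm bound in \cite{Fe}. The conjecture of Benjamini and Schramm \cite{BS}, covering bond percolation on all quasi-transitive graphs with $p_c<1$, is proved in \cite{OA}. Percolation on quasicrystals was studied in \cite{Hof}. The Harris--Luck heuristic \cite{Lu} predicts that aperiodic modulations with weak enough fluctuations do not alter critical behavior. For the planar Ising model, this is confirmed in \cite{GM} for small analytic modulations with Diophantine frequencies. The extension of \cite{OA} to aperiodic order is thus a natural question, although we know of no formal conjecture to this effect.

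The closest earlier examples of which we are aware are the following.
\begin{itemize}[itemsep=1pt]
\item Logarithmic wedges of $\Z^2$ can percolate at their critical point \cite{CC}. They have zero density and no recurrence under translations.
\item Long-range percolation on $\Z$ with inverse-square decay has a jump \cite{AN}, which is caused by the unbounded range.
\item Hierarchical constructions produce stationary finite-energy processes with unusual connectivity \cite{HM}. They are not given by a continuous function of a rotation or by a primitive substitution.
\end{itemize}
We borrow from these works the use of hierarchies and the balance between the cost of crossing an obstacle and the number of attempts. The same balance governs stretched lattices \cite{Ho}. Producing slow modulations from nearly resonant harmonics is a familiar device in dynamics, see \cite{AK}.

A few words about the proofs. For part 1), we repeatedly add to the medium a sparse lattice of slightly subcritical walls. Their thickness is tuned so that they are very likely to be crossed at $p_0$, and very unlikely to be crossed slightly below $p_0$. Each step moves the critical point closer to $p_0$ while costing little density at $p_0$. It also makes the next walls cheaper, since a smaller perturbation now suffices to make a region subcritical. This is why the perturbations converge uniformly. No sharpness theorem is needed for the intermediate quasi-periodic models. For part 2), a finite alphabet leaves no room for tuning. We use instead a self-similar \emph{valve}: two supercritical quadrants that meet at a point and are separated by critical ones. A large valve is almost certain to conduct at $p_0$, whereas below $p_0$ it fails with probability bounded away from zero.

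Both examples are designed for the purpose. We obtain no H\"older regularity for $J$, and we make no claim about smooth modulations or about the classical quasicrystal tilings.

\medskip
Section~\ref{S:prelim} collects the tools that we need, and Section~\ref{S:results} states the results in full. Section~\ref{S:prep} contains the inductive step for the quasi-periodic model, which is iterated in Section~\ref{S:qp}. Section~\ref{S:sub} treats the substitution graph and ends with two questions. The appendix proves a Peierls estimate.

\section{Preliminaries and classical facts}\label{S:prelim}

Distances and diameters refer to the sup-norm, $B(x,n)=x+[-n,n]^d$, and $\|u\|$ is the distance from $u$ to $\Z$. A box is a product of integer intervals. We use the Harris--FKG inequality and Kolmogorov's zero--one law freely.

\subsection{Homogeneous percolation}
We rely on the following facts, all of which can be found in \cite{Gr}.
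\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $p<p_c$, then $\P_p(0\lr\partial B(0,n))$ decays exponentially in $n$ (Theorem 5.4).
\item\label{F2} If $p>p_c$ and $\mu<\theta(p)$, then with probability tending to one as $n\to\infty$, the configuration in $B(0,n)$ has exactly one cluster of diameter at least $n$, and this cluster joins each pair of opposite faces and has at least $\mu|B(0,n)|$ vertices (Theorem 7.61).
\item\label{F3} In $\Z^2$ one has $p_c=1/2$. For $p>1/2$, a $2n\times n$ rectangle is crossed lengthwise with probability at least $1-Ce^{-cn}$. For $p=1/2$, the annulus $B(0,2n)\setminus B(0,n)$ contains an open circuit around the origin with probability at least $c>0$ (Chapter 11).
\end{enumerate}

\subsection{Inhomogeneous percolation}
The next two lemmas are standard. The first is \cite[Theorem 2.38]{Gr} with edge-dependent parameters.

\begin{lemma}\label{L:power}
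Let $\P$ and $\P'$ be product measures with edge probabilities $(p_e)$ and $(p_e^\gamma)$, where $\gamma\ge1$. Then $\P'(A)\le\P(A)^\gamma$ whenever $A$ is a union of increasing events, each depending on finitely many edges.
\end{lemma}

\begin{proof}
For finitely many edges, induct on their number using
$p^\gamma x^\gamma+(1-p^\gamma)y^\gamma\le(px+(1-p)y)^\gamma$ for $x\ge y\ge0$.
This holds because the two sides agree at $x=y$ and the right side has the larger derivative in $x$. The general case follows by monotone convergence.
\end{proof}

\begin{lemma}\label{L:decay}
There is $c_0=c_0(d)>0$ with the following property. If a product measure satisfies $\P(B(x,n)\lr\partial B(x,4n))\le c_0$ for some $n$ and all $x$, then $\P(x\lr\partial B(x,m))\le Ce^{-m/(Cn)}$ for all $x$ and $m$, where $C=C(d)$.
\end{lemma}

\begin{proof}
We may assume $m\ge20n$. An open path from $x$ to $\partial B(x,m)$ yields a self-avoiding $*$-path of $k=\lfloor m/(2n)\rfloor$ points $y\in n\Z^d$, starting next to $x$, such that $B(y,n)\lr\partial B(y,4n)$ for each of them. There are at most $C^k$ such $*$-paths. Each contains at least $k/C$ points whose boxes $B(y,4n)$ are disjoint. A union bound concludes.
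\end{proof}

We also need a Peierls estimate that holds up to the boundary of a box. It is proved in Appendix~\ref{A:peierls}.

\begin{lemma}\label{L:peierls}
There are $\eta_0>0$ and $C_1<\infty$, depending only on $d$, such that $\delta(\eta)=C_1\eta^{1/(4d)}$ satisfies $\delta(\eta_0)+\eta_0\le1/2$ and the following holds. Let $r\ge1$ be an integer and let $\Lambda$ be a box with at least $3r$ vertices on each side. Consider a bond process on $\Lambda$ in which each edge is closed with probability at most $\eta\le\eta_0$, and the edges of any pairwise vertex-disjoint family are independent. Then
\begin{align}
&\P(v\text{ is connected to a vertex at distance }r)\ge1-\delta(\eta)\quad\text{for all }v\in\Lambda,\label{P1}\\
&\P(\text{two distinct clusters have diameter at least }r)\le C_1|\Lambda|2^{-r}.\label{P2}
\end{align}
\end{lemma}

\section{Main results}\label{S:results}

Our first result prescribes both the critical point and the size of the jump.

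\begin{theorem}\label{T:qp}
Let $d\ge2$ and let $\alpha$ be irrational. Let $p_0\in(p_c,1)$, let $\bar\lambda>1$ satisfy $p_0^{\bar\lambda}<p_c$, and let $0<\theta_0<\theta(p_0)$. There is a continuous function $J:\T^d\to[1,\bar\lambda]$ such that:
\begin{enumerate}[label=\arabic*)]
\item for $p<p_0$, $\sup_\omega\P^J_{p,\omega}(0\lr\partial B(0,n))$ decays exponentially in $n$;
\item for $p>p_0$ and every $\omega$, there is $\P^J_{p,\omega}$-a.s.\ an infinite cluster;
\item $\theta^J(p_0)\ge\theta_0$, and for almost every $\omega$ there is $\P^J_{p_0,\omega}$-a.s.\ an infinite cluster.
\end{enumerate}
\end{theorem}

\begin{remark}
Apart from their endpoints, the ranges of $\theta_0$ and $\bar\lambda$ cannot be enlarged. Indeed, $J\ge1$ forces $\theta^J(p_0)\le\theta(p_0)$, while $J\le\bar\lambda$ and $p_0^{\bar\lambda}>p_c$ force $p_c(J,\omega)<p_0$.
\end{remark}

In the second result, all edges have the same probability.

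\begin{theorem}\label{T:sub}
There is a connected, linearly repetitive subgraph $G$ of $\Z^3$, generated by a primitive substitution, such that $p_c(G)=1/\sqrt2$. Moreover, there is $c>0$ such that every ball of radius $64$ contains a vertex $x$ of $G$ with $\P_{p_c(G)}(x\lr\infty)\ge c$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For part 1), apply Theorem~\ref{T:qp} with $\bar\lambda=1+\varepsilon$ and $p_0$ sufficiently close to $p_c$. Part 2) is contained in Theorem~\ref{T:sub}.
\end{proof}

\section{Preparation: grids and walls}\label{S:prep}

In this section and the next, $d$, $\alpha$ and $p_0$ are fixed, and $\P^J_\omega=\P^J_{p_0,\omega}$. All functions $J$ are positive, continuous and invariant under permutations of the coordinates. Note that increasing $J$ makes connections less likely.

We keep track of two properties, both uniform in the phase. We call $J$ \emph{subcritical} if $\sup_\omega\P^J_\omega(0\lr\partial B(0,n))$ decays exponentially in $n$.

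We say that $J$ \emph{has an $(\eta,\mu)$-grid} if there is $R<\infty$ such that the following data can be chosen for every $\omega$. For each $i\le d$, there is a partition of $\Z$ into consecutive intervals $I^+_{i,j}$, $j\in\Z$, of at most $R$ points, each with a non-empty initial subinterval $I_{i,j}$. For $v\in\Z^d$, put
\[
Q_v=\prod_iI_{i,v_i},\qquad Q_v^+=\prod_iI^+_{i,v_i},
\]
and call $Q_v$ a \emph{cell}. Each cell has a random set $\mathcal C_v$, determined by the edges inside $Q_v$, which is either empty or a cluster of the configuration restricted to $Q_v$. These data must satisfy
\begin{align}
&\P^J_\omega(\mathcal C_u\lr\mathcal C_v\text{ in the smallest box containing }Q_u\cup Q_v)\ge1-\eta\quad\text{for all }u\sim v,\label{G1}\\
&\E^J_\omega|\mathcal C_v|\ge\mu|Q_v^+|\quad\text{for all }v.\label{G2}
\end{align}
When the event in \eqref{G1} occurs, we say that the \emph{link} $\{u,v\}$ is open. Vertex-disjoint links depend on disjoint boxes, so Lemma~\ref{L:peierls} applies to the links.

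\begin{lemma}\label{L:grid}\leavevmode
\begin{enumerate}[label=\arabic*)]
\item The function $J\equiv1$ has an $(\eta,\mu)$-grid for all $\eta>0$ and $\mu<\theta(p_0)$.
\item If $J$ has an $(\eta,\mu)$-grid with $\eta\le\eta_0$, then there is $\P^J_\omega$-a.s.\ an infinite cluster for every $\omega$, and $\theta^J(p_0)\ge\mu-\delta(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Take $Q_v=Q_v^+=B((2n+1)v,n)$ with $n$ large. Let $\mathcal C_v$ be the cluster of diameter at least $n$ in $Q_v$ if there is exactly one, and let it be empty otherwise. Then \eqref{G2} follows from \ref{F2}, used with a slightly larger $\mu$. For \eqref{G1}, suppose that the event in \ref{F2} occurs in the four boxes $B(je_i,n)$, $j\in\{0,n,2n,2n+1\}$. The crossing cluster of each contains a path of diameter at least $n$ inside the next one. Hence the four crossing clusters are connected within $Q_0\cup Q_{e_i}$.

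2) Letting $r\to\infty$ in \eqref{P1}, each $v$ lies in an infinite cluster of links with probability at least $1-\delta(\eta)$. On this event $\mathcal C_v$ is non-empty and belongs to an infinite cluster, which gives the first claim. It also gives
$\sum_{x\in Q_v^+}\P^J_\omega(x\lr\infty)\ge(\mu-\delta(\eta))|Q_v^+|$.
Average over a large box, use $\P^J_\omega(x\lr\infty)=\P^J_{\omega+\alpha x}(0\lr\infty)$, and integrate over $\omega$.
\end{proof}

The next proposition is the inductive step.

\begin{proposition}[Adding walls]\label{P:walls}
Let $\lambda>1$. Suppose that $\lambda J$ is subcritical and that $J$ has an $(\eta,\mu)$-grid, with $0<\eta\le\eta_0$ and $\mu>2\delta(\eta)$. Then for all $\lambda'>1$ and $\eta'>0$ there is $J'$ with $J\le J'\le\lambda J$ such that $\lambda'J'$ is subcritical and $J'$ has an $(\eta',\mu-2\delta(\eta))$-grid.
\end{proposition}

\begin{proof}
Set $\gamma=\sqrt{\lambda'}$ and fix $a$ with
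\begin{equation}\label{defa}
a<d-1<\gamma a .
\end{equation}
By uniform continuity, there is $\rho>0$ such that
\begin{equation}\label{rho}
J(\omega')\le\gamma J(\omega)\quad\text{whenever }\max_i\|\omega_i'-\omega_i\|\le\rho .
\end{equation}
Choose $N$ such that any $N$ consecutive points of an orbit of $u\mapsto u+\alpha$ come within $\rho$ of every point of $\T$. Finally, let $q$ be a positive integer and $L=1/\|q\alpha\|$. As $\alpha$ is irrational, $L$ can be made arbitrarily large, and we take it large below. Constants $c,C$ may depend on all the data introduced so far, including $R$, but not on $q$, $L$ or the phase. Terms $o(1)$ refer to $L\to\infty$ and are uniform in the phase.

\medskip\noindent\emph{Step 1: the thickness of the walls.}
Let $A_\ell$ be the event that $0$ is connected to $\{x_1=\ell\}$ in the slab $\{0\le x_1\le\ell\}$, and put
\[
t(\ell)=\sup_\omega\P_\omega^{\gamma\lambda J}(A_\ell).
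\]
Since $\gamma\lambda J$ is subcritical, $t(\ell)\le Ce^{-c\ell}$. Extending a crossing by one edge gives $t(\ell+1)\ge c\,t(\ell)$. Let $\ell$ be the least positive integer with $t(\ell)\le L^{-a}$. Then
\begin{equation}\label{ell}
cL^{-a}\le t(\ell)\le L^{-a},\qquad c\log L\le\ell\le C\log L .
\end{equation}
The probability that $0\lr\partial B(0,\ell^2)$ is at most $Ce^{-c\ell^2}=o(L^{-a})$. By the pigeonhole principle there are a phase $\omega^*$ and a vertex $y$ with $y_1=\ell$ such that
\begin{equation}\label{tube}
\P_{\omega^*}^{\gamma\lambda J}(0\lr y\text{ in }T)\ge cL^{-a}\ell^{-2d},\qquad
T=B(0,\ell^2)\cap\{0\le x_1\le\ell\}.
\end{equation}

\medskip\noindent\emph{Step 2: the definition of $J'$.}
Let $w=(\ell+N+1)/2$, and let $\psi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,w]$ and to $0$ on $[w+1,\infty)$. Define
\begin{equation}\label{Jprime}
J'(\omega)=J(\omega)\Big(1+(\lambda-1)\max_{i\le d}\psi\big(L\|q\omega_i\|\big)\Big).
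\end{equation}
This function is continuous and symmetric, and $J\le J'\le\lambda J$.

Fix a phase $\omega$. Since $q\alpha=\pm1/L$ modulo $1$, there are real numbers $z_i$ such that
\[
L\|q(\omega_i+\alpha n)\|=\operatorname{dist}(n,z_i+L\Z)\quad\text{for all }n\in\Z .
\]
Call a maximal integer interval on which this distance is less than $w+1$ a \emph{wall} in direction $i$. The subinterval on which it is at most $w$ is the \emph{core} of the wall. A core has at least $\ell+N+1$ points, and a wall has at most $\ell+N+3$. At the point $\omega+\alpha x$, we have $J'=J$ if no coordinate $x_i$ lies in a wall, and $J'=\lambda J$ if some coordinate lies in a core.

\medskip\noindent\emph{Step 3: $\lambda'J'$ is subcritical.}
In each core, fix an interval $[b,b+\ell]$ and consider the corresponding slab $\{b\le x_i\le b+\ell\}$. On this slab, $\lambda'J'=\gamma\cdot\gamma\lambda J$. By Lemma~\ref{L:power}, the symmetry of $J$ and \eqref{ell}, a given vertex of $\{x_i=b\}$ is connected across the slab with $\P_\omega^{\lambda'J'}$-probability at most $L^{-\gamma a}$.

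Let $n=\lceil L\rceil$. A path from $B(x,n)$ to $\partial B(x,4n)$ crosses one of these slabs inside $B(x,4n)$. The lower faces of the slabs have at most $CL^{d-1}$ vertices in this box. Hence, by \eqref{defa},
\[
\P_\omega^{\lambda'J'}\big(B(x,n)\lr\partial B(x,4n)\big)\le CL^{d-1-\gamma a}=o(1).
\]
Lemma~\ref{L:decay} shows that $\lambda'J'$ is subcritical.

\medskip\noindent\emph{Step 4: the new grid and its density.}
From now on we work under $\P_\omega^{J'}$. The new intervals $I_{i,j}$ are the maximal intervals between walls, and $I^+_{i,j}$ is $I_{i,j}$ together with the following wall. Let $\bQ$ be a new cell and $\bQ^+$ its enlargement. Their sides have length $L+O(\ell)$, and the edges inside $\bQ$ have the same law as under $\P^J_\omega$.

The indices of the old cells contained in $\bQ$ form a box $\Lambda$, with sides between $cL$ and $L$. Apply Lemma~\ref{L:peierls} to the old links in $\Lambda$, with $r=\ell^2$. Let $U(\bQ)$ be the event that at most one cluster of links in $\Lambda$ has diameter at least $r$. By \eqref{P2} and \eqref{ell}, it has probability $1-o(1)$. If there is exactly one such cluster of links, the corresponding sets $\mathcal C_v$ lie in a single cluster of the configuration in $\bQ$, which we call $\mathcal C(\bQ)$. Otherwise we put $\mathcal C(\bQ)=\varnothing$. By \eqref{P1} and \eqref{G2},
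\[
\E^{J'}_\omega|\mathcal C(\bQ)|\ge(\mu-\delta(\eta)-o(1))\sum_{v\in\Lambda}|Q_v^+|
\ge(\mu-2\delta(\eta))\,|\bQ^+| .
\]
This is \eqref{G2} for the new grid.

\medskip\noindent\emph{Step 5: crossing a wall.}
Let $\bQ$ and $\bQ'$ be adjacent new cells. By symmetry we may assume that $\bQ'$ follows $\bQ$ in direction $1$. Among the first $N$ points of the core between them, choose $b$ with $\|\omega_1+\alpha b-\omega_1^*\|\le\rho$. Then $[b,b+\ell]$ lies in the core. By the choice of $N$, we can find
\[
m\ge c(L/\ell^3)^{d-1}
\]
vertices $x^1,\dots,x^m$ with first coordinate $b$ such that $\omega+\alpha x^j$ is within $\rho$ of $\omega^*$ in every coordinate. We take them at mutual distance at least $\ell^3$, and such that their last $d-1$ coordinates lie in the cross-section of $\bQ$, at distance at least $\ell^3$ from its boundary. By \eqref{rho},
\[
J'(\omega+\alpha x^j+\alpha z)\le\gamma\lambda J(\omega^*+\alpha z)\quad\text{for all }z\in\Z^d .
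\]
Hence \eqref{tube} shows that $x^j\lr x^j+y$ in $x^j+T$ with probability at least $cL^{-a}\ell^{-2d}$.

It remains to attach one of these crossings on both sides. Let $f$ be the largest first coordinate of a vertex in an old cell contained in $\bQ$, and let $f'$ be the smallest such coordinate for $\bQ'$. Then $1\le b-f\le C$ and $1\le f'-b-\ell\le C$. Choose an old cell $Q_{v_j}\subset\bQ$ within distance $C$ of $x^j$, with a face $F_j$ in $\{x_1=f\}$. Similarly, choose an old cell $Q_{v_j'}\subset\bQ'$ within distance $C$ of $x^j+y$, with a face $F'_j$ in $\{x_1=f'\}$.

Let $E_j$ be the event that every vertex of $F_j$ is joined to every vertex of $F_j'$, using only edges in $B(x^j,2\ell^2)$ that have an endpoint in $\{f<x_1<f'\}$. This event follows from the crossing above and the opening of at most $C$ specified edges. By the FKG inequality,
\[
\P^{J'}_\omega(E_j)\ge cL^{-a}\ell^{-2d}.
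\]
Let $H_j$ be the event that $\mathcal C_{v_j}$ meets $F_j$ and that $v_j$ is connected to distance $r$ by open links in $\Lambda$. The first condition has probability at least $1-\eta$. Indeed, it depends only on the edges in $Q_{v_j}$, so its probability can be computed under $\P^J_\omega$, and it holds whenever the old link $\{v_j,v_j+e_1\}$ is open. Together with \eqref{P1}, this gives $\P^{J'}_\omega(H_j)\ge1-\eta-\delta(\eta)\ge1/2$. Define $H_j'$ in the same way in $\bQ'$.

The events $E_j,H_j,H_j'$ depend on three disjoint sets of edges, all within distance $C\ell^2$ of $x^j$. Thus all $3m$ events are independent. By \eqref{defa} and \eqref{ell},
\[
\P^{J'}_\omega\Big(\bigcup_{j\le m}E_j\cap H_j\cap H_j'\Big)\ge1-\exp\big(-cL^{d-1-a}\ell^{-5d}\big)=1-o(1).
\]
On the intersection of this union with $U(\bQ)\cap U(\bQ')$, the sets $\mathcal C(\bQ)$ and $\mathcal C(\bQ')$ are connected in the smallest box containing $\bQ\cup\bQ'$. This is \eqref{G1}, with $\eta'$, for the new grid.
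\end{proof}

\section{Proof of Theorem~\ref{T:qp}}\label{S:qp}

Choose $\lambda_0\in(1,\bar\lambda)$ with $p_0^{\lambda_0}<p_c$, and then $\lambda_k>1$, $k\ge1$, with $\prod_{k\ge0}\lambda_k\le\bar\lambda$. Choose $\mu_0\in(\theta_0,\theta(p_0))$ and $\eta_k\in(0,\eta_0]$ with $2\sum_{k\ge0}\delta(\eta_k)\le\mu_0-\theta_0$, and put $\mu_{k+1}=\mu_k-2\delta(\eta_k)$.

Start from $J_0\equiv1$. By \ref{F1}, Lemma~\ref{L:grid},1) and repeated use of Proposition~\ref{P:walls}, we obtain functions $J_k$ such that, for all $k\ge0$,
\begin{equation}\label{induction}
J_k\le J_{k+1}\le\lambda_kJ_k,\qquad\lambda_kJ_k\text{ is subcritical},\qquad J_k\text{ has an }(\eta_k,\mu_k)\text{-grid}.
\end{equation}
They increase uniformly to a continuous function $J$ with values in $[1,\bar\lambda]$.

Write $p=p_0^s$, so that $\P^J_{p,\omega}=\P^{sJ}_\omega$. If $p<p_0$, then $s>1$ and $sJ\ge\lambda_kJ_k$ for large $k$. This proves 1). If $p>p_0$, then $s<1$ and $sJ\le J_k$ for large $k$, so 2) follows from Lemma~\ref{L:grid},2).

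For 3), Lemma~\ref{L:grid},2) gives, for all $k$ and $n$,
\[
\int\P_\omega^{J_k}(0\lr\partial B(0,n))\,d\omega\ge\theta^{J_k}(p_0)\ge\mu_k-\delta(\eta_k)\ge\theta_0 .
\]
The event on the left depends on finitely many edges. Letting first $k\to\infty$ and then $n\to\infty$, we obtain $\theta^J(p_0)\ge\theta_0$. The set of phases for which an infinite cluster exists almost surely therefore has positive measure. It is invariant under the ergodic action $\omega\mapsto\omega+\alpha x$ of $\Z^d$, so it has full measure.\qed

\section{Proof of Theorem~\ref{T:sub}}\label{S:sub}

\subsection{The graph}
For each $k\ge1$, tile $\R^3$ by closed cubes of side $8^k$, said to be of \emph{level} $k$, so that each cube of level $k+1$ is the union of $8^3$ cubes of level $k$, its \emph{children}. We describe the contents of a cube after mapping it to $[-4,4]^3$ by a translation and a dilation, so that its children are unit cubes. The child $[0,1]^3$ is called \emph{central}. We fix the tilings by requiring that $[0,8]^3$ be a cube of level $1$, and that this cube and all its ancestors be central children. These ancestors exhaust $\R^3$.

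Each cube of level at least $2$ contains three \emph{strips},
\[
\Sigma_i=\{se_i+te_{i+1}:-4\le s\le4,\ 0\le t\le1\},\qquad i\in\Z/3\Z,
\]
each made of eight unit squares. The three squares with $0\le s\le1$ share sides pairwise and form the \emph{hub}. The hub square $[0,1]^2\times\{0\}$ is the \emph{dock}. The parts $1\le s\le4$ and $-4\le s\le0$ of the strips are the six \emph{arms}. Each arm ends in a segment lying in the relative interior of one face of the cube.

The square of an arm with $2\le|s|\le3$ is its \emph{valve}. We divide it into four quadrants. The two quadrants containing the corners where $(s,t)$ is minimal and maximal are \emph{strong}, and the other two are \emph{weak}. All squares of the strips other than the valves are strong.

A face of a cube is \emph{active} if it is contained neither in the boundary of the parent nor in one of the parent's three strips. In addition, the bottom face of a central child is active for that child. This face is the parent's dock. For a cube $Q$ of level at least $2$, the \emph{skeleton} $S(Q)$ consists of the hub and the arms that end on active faces.

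The graph $G$ consists of the following edges of $\Z^3$, with their endpoints:
\begin{itemize}[itemsep=1pt]
\item all edges lying in a strong square of some skeleton;
\item all edges lying in a weak square of some skeleton whose two constant coordinates are even.
\end{itemize}
All these squares have their corners in $4\Z^3$. Thus a strong square carries the full square lattice. A weak square carries the \emph{even lattice}, which is a square lattice of mesh $2$ with each edge subdivided once. Put $p_0=1/\sqrt2$. By \ref{F3}, at $p_0$ the full lattice is supercritical and the even lattice is critical.

\begin{lemma}\label{L:geom}
Distinct skeletons meet only in the following two ways.
\begin{enumerate}[label=\arabic*)]
\item If two siblings share a face that is active for both, their arms towards it have the same end segment.
\item The bottom arm of a central child, called the \emph{docking arm}, ends on its parent's dock.
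\end{enumerate}
The contacts in 1) connect the skeletons of all children of any cube of level at least $3$. In particular, $G$ is connected.
\end{lemma}

\begin{proof}
The skeleton $S(Q)$ lies in the interior of $Q$, except for the ends of its arms, which lie in the relative interiors of active faces. It is therefore contained in the interior of the parent of $Q$. Skeletons of higher level than $Q$ lie on faces of cubes of the level of $Q$. The list of contacts now follows from the definition of active faces.

Index the children by their lowest corners. A square of $\Sigma_1$ separates $(j,0,0)$ from $(j,0,-1)$. The route through $(j,1,0)$ and $(j,1,-1)$ joins these two children without crossing a strip. The other strips are treated in the same way, so the contacts in 1) connect all children. Since any two cubes have a common ancestor, $G$ is connected.
\end{proof}

\begin{lemma}\label{L:subst}
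The graph $G$ is generated by a primitive substitution and is linearly repetitive.
\end{lemma}

\begin{proof}
Define the \emph{type} of a cube $Q$ of level $k\ge1$ to consist of its set of active faces and two subsets of $Q$, taken after rescaling. These are the intersections of $Q$ with the union of the strong squares, and with the union of the weak squares, of all skeletons of level greater than $k$. Both are unions of vertices, sides and squares of the subdivision of each face of $Q$ into four. Hence the set $\mathcal A$ of types that occur is finite. The type of a cube of level $1$ determines the part of $G$ that it contains.

The type of a child of $Q$ is determined by its position and the type of $Q$, through a rule that does not depend on the level. Indeed, its active faces depend only on its position. The only squares not already recorded in the type of $Q$ belong to skeletons of the level of $Q$. By Lemma~\ref{L:geom}, such a skeleton other than $S(Q)$ meets $Q$ only inside a strong square of $S(Q)$ or inside the parent's dock, so it contributes nothing new. This rule is the substitution $\sigma$.

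Let $\tau_k$ be the array of types at level $k$, with the cube containing $[0,8]^3$ at the origin. Then $\tau_k=\sigma\tau_{k+1}$. A central child does not touch its parent's boundary, so its type depends only on its parent's active faces. Therefore all central children of central children have the same type $a_0$. It follows that $\tau_k(0)=a_0$ for all $k$, and that $a_0$ occurs in $\sigma^2(a)$ for every $a\in\mathcal A$. The blocks $\sigma^j(a_0)$ placed at the origin exhaust $\Z^3$. So all the $\tau_k$ are equal to a single fixed point $\tau$.

Choose $j$ such that $\sigma^j(a_0)$ contains each of the finitely many $2\times2\times2$ patterns of $\tau$. Then so does $\sigma^{j+2}(a)$ for every $a$, and in particular $\sigma$ is primitive. A pattern of $G$ of diameter at most $8^k$ lies in a $2\times2\times2$ block of cubes of level $k$. It thus occurs in every cube of level $k+j+2$, which proves linear repetitivity.
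\end{proof}

\subsection{Below $p_0$}
Identify a valve with $[0,n]^2$, where the first coordinate $s$ runs along the arm. We call the valve \emph{blocked} if no open path inside it joins $\{s=0\}$ to $\{s=n\}$.

\begin{lemma}\label{L:blocked}
For $p<p_0$ there is $c(p)>0$ such that every valve is blocked with probability at least $c(p)$.
\end{lemma}

\begin{proof}
Let $o$ be the center of the valve, and put
\[
A=[0,n/2]^2\cup\{s=0\},\qquad B=[n/2,n]^2\cup\{s=n\}.
\]
Then $A\cap B=\{o\}$. A vertex of $A$ at distance $r$ from $o$ is at distance at least $r$ from $B$. An open crossing contains a subpath from $A$ to $B$ with no inner vertex in $A\cup B$. If the crossing avoids $B(o,K)$, this subpath lies in the even lattice, starts at some distance $r>K$ from $o$, and has diameter at least $r$.

Since $p^2<1/2$, \ref{F1} bounds the probability that such a subpath exists by $\sum_{r>K}Cre^{-cr}$. This is at most $1/2$ for $K=K(p)$ large. By the FKG inequality, with probability at least $c(p)$ there is no such subpath and all edges of the valve that touch $B(o,K)$ are closed. The valve is then blocked.
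\end{proof}

Let $x\in S(Q)$, and let $Q'$ be an ancestor of $Q$ at least two levels higher. By Lemma~\ref{L:geom}, the skeletons of the proper descendants of $Q'$ are attached to the rest of $G$ only at the end of the docking arm of the central child of $Q'$. Their other contacts with the skeleton of that child lie in its hub or at the ends of its other arms. So every path from $x$ to infinity crosses the valve of this docking arm. As $Q'$ varies, we obtain infinitely many disjoint valves. For $p<p_0$, Lemma~\ref{L:blocked} shows that one of them is blocked almost surely. Hence
\begin{equation}\label{lower}
p_c(G)\ge p_0 .
\end{equation}

\subsection{At $p_0$}
Let $Q'$ be a cube of level $k+1$, with $k\ge3$. The valves of its children have side $n=8^{k-1}$, and $m=2^k$ divides $n/2$. Subdivide the dock of $Q'$, and the strong squares in the skeletons of its children, into \emph{tiles} of side $m$. Two tiles are adjacent if they share a side. Their union is then a copy of the $2m\times m$ rectangle of $\Z^2$, possibly folded. Let $H(Q')$ be the increasing event that
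\begin{itemize}[itemsep=1pt]
\item every tile is crossed in both directions, and the union of any two adjacent tiles is crossed lengthwise;
\item every valve in the skeleton of a child of $Q'$ contains an open circuit surrounding the concentric square of side $2m$.
\end{itemize}
There are at most $C16^k$ tiles, so by \ref{F3} the first condition fails with probability at most $C16^ke^{-c2^k}$. A valve contains the even lattice throughout, and there are at least $k-2$ disjoint dyadic annuli between radii $m$ and $n/2$. By \ref{F3} again, the second condition fails with probability at most $Ce^{-ck}$. Thus
\begin{equation}\label{H}
\P_{p_0}(H(Q'))\ge1-Ce^{-ck}.
\end{equation}

On $H(Q')$, all crossings of all tiles belong to one cluster. Indeed, by planarity the crossings of a tile are connected to each other and to those of any adjacent tile. In a valve, the resulting cluster of each strong quadrant contains a path within that quadrant from the tile at the center to the boundary of the valve. The circuit meets both paths and so joins the two quadrants. The claim now follows from Lemma~\ref{L:geom}.

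This cluster contains crossings in both directions of the dock of $Q'$, and of the dock of each child of $Q'$. Consequently, if $H$ occurs for both $Q'$ and its parent, the two clusters meet in the dock of $Q'$ and coincide.

By \eqref{H}, there is $k_0\ge3$ with the following property. If $Q_2$ is any cube of level $2$, with ancestors $Q_3,Q_4,\dots$, then with probability at least $1/2$ the events $H(Q_{k+1})$ occur for all $k\ge k_0$. In that case $S(Q_{k_0})$ meets an infinite cluster. The skeletons of $Q_{k_0}$ and its descendants form a connected graph with a bounded number of edges. Opening all of these edges and using the FKG inequality, we get
\[
\P_{p_0}(x\lr\infty)\ge c>0\quad\text{for every vertex $x$ of $G$ in }S(Q_2).
\]
Every ball of radius $64$ contains a cube of level $2$. Together with \eqref{lower} and Lemmas~\ref{L:geom} and~\ref{L:subst}, this proves Theorem~\ref{T:sub}.\qed

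\begin{remark}\leavevmode
\begin{enumerate}[label=\arabic*)]
\item The two examples behave differently below criticality. The graph $G$ contains arbitrarily large strong squares, so connection probabilities do not decay uniformly when $1/2<p<p_0$. Some limits of translates of $G$ contain a full plane and have critical probability at most $1/2$. Theorem~\ref{T:qp} shows that a jump can also occur without such behavior.
\item The walls in \eqref{Jprime} have thickness of order $\log L$ and spacing $L$, which makes $J$ very irregular. We do not know whether a jump is possible when $J$ is smooth and $\alpha$ is Diophantine.
\item The third dimension is used to keep the skeletons of different levels apart. We do not know whether Theorem~\ref{T:sub} has an analogue for subgraphs of $\Z^2$.
\end{enumerate}
\end{remark}

\appendix
\section{Appendix: Proof of Lemma~\ref{L:peierls}}\label{A:peierls}

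Call two edges adjacent if they lie on a common unit square. The unit squares generate the cycle space of $\Lambda$. By \cite[Lemma 1]{Ti}, every minimal edge set $\Pi$ separating two vertices of $\Lambda$ is therefore connected for this adjacency. So at most $C^k$ such sets of size $k$ contain a given edge. Each contains at least $k/(4d)$ pairwise vertex-disjoint edges, and is thus closed with probability at most $\eta^{k/(4d)}$.

If $|\Pi|=k$, the endpoints of $\Pi$ lie in a cube $\Lambda'$ with $k+1$ vertices on each side. Suppose that $k+1<3r$. Since $d\ge2$, the set $\Lambda\setminus\Lambda'$ is then connected. Hence one of the two components left by removing $\Pi$ is contained in $\Lambda'$.

Two distinct clusters of diameter at least $r$ are separated by a closed minimal set $\Pi$, and the preceding observation forces $|\Pi|\ge r$. This has probability at most $d|\Lambda|\sum_{k\ge r}(C\eta^{1/(4d)})^k$, which gives \eqref{P2} for $\eta_0$ small.

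For \eqref{P1}, replace $\Lambda$ by a subcube containing $v$ with exactly $3r$ vertices on each side, and fix a vertex $v'$ in it at distance at least $r$ from $v$. If $v$ and $v'$ are not connected in this subcube, they are separated by a closed minimal set of some size $k$. This set has an edge within distance $k+1$ of $v$ or $v'$. When $k+1<3r$ this follows from the observation above, and otherwise it is trivial. The probability is therefore at most $\sum_{k\ge1}Ck^d(C\eta^{1/(4d)})^k\le C_1\eta^{1/(4d)}$. Decreasing $\eta_0$ if necessary ensures that $\delta(\eta_0)+\eta_0\le1/2$.\qed

\end{document}
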